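\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathbb S}\newcommand{\CP}{\mathbb{CP}}\newcommand{\HP}{\mathbb{HP}}
\newcommand{\gT}{\mathsf T}\newcommand{\gS}{\mathsf S}\newcommand{\gG}{\mathsf G}
\newcommand{\gH}{\mathsf H}\newcommand{\gK}{\mathsf K}
\DeclareMathOperator{\rk}{rk}

\title[Positive curvature and homeomorphism type]{Positive curvature, torus symmetry, and homeomorphism type}
\author{Claude}
\date{Autonomous unpublished manuscript}

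\begin{document}

\begin{abstract}
We study closed, simply connected, positively curved manifolds on which a torus of rank nine acts isometrically with a fixed point and connected isotropy groups. We show that such a manifold is homeomorphic to a sphere or a complex projective space, or has the integral cohomology of a quaternionic projective space, apart from one possible exception at the prime two. If some fixed point is isolated, the manifold is homeomorphic to a rank one symmetric space. The main tool is a rigidity theorem for torus actions on homotopy complex projective spaces, which we prove using Seymour's decomposition of regular matroids.
\end{abstract}

\maketitle

Kennard, Wiemeler, and Wilking \cite{KWW2} proved that a closed, oriented, positively curved manifold has the rational cohomology of a rank one symmetric space if $\gT^9$ acts on it with a fixed point near which the isotropy groups have an odd number of components. The striking feature is that the rank does not grow with the dimension. Here we ask which manifold it is, in the basic case where the isotropy groups are connected.

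\begin{main}\label{thm:main}
Let $M^n$ be a closed, simply connected, positively curved Riemannian manifold. Suppose that $\gT^9$ acts effectively and isometrically on $M$, with a fixed point and with connected isotropy groups. Then one of the following holds:
\begin{enumerate}
\item $M$ is homeomorphic to $\s^n$.
\item $M$ is PL-homeomorphic to $\CP^{n/2}$.
\item $M$ has the integral cohomology ring of $\HP^{n/4}$.
\item $M$ has the $\Z[\frac12]$-cohomology ring of $\CP^m$ or $\HP^m$ with $m$ odd, and every fixed-point component has dimension congruent to $2$ modulo $4$.
\end{enumerate}
\end{main}

In even dimensions the fixed point exists by Berger's theorem. The last two alternatives can often be eliminated or sharpened.

\begin{maincor}\label{cor:main}
Let $M^n$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $n$ is odd, then $M$ is homeomorphic to $\s^n$.
\item If $4$ divides $n$ and $b_2(M)\neq0$, then $M$ is PL-homeomorphic to $\CP^{n/2}$.
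\item If some fixed point is isolated, then $M$ is homeomorphic to $\s^n$, $\CP^{n/2}$, or $\HP^{n/4}$.
\end{enumerate}
\end{maincor}

The earlier classifications by symmetry rank that go beyond cohomology make no assumption on isotropy groups, but they need a rank linear in $n$. Grove and Searle \cite{GS} and Fang and Rong \cite{FR} determine the diffeomorphism and homeomorphism type at rank about $n/2$. Wilking \cite{Wi} determines the homotopy type at rank $n/4+1$, where the complex projective case is identified up to tangential homotopy equivalence \cite{DW}. The results at bounded rank \cite{KWW1,KWW2,Ni,NW,DKK} concern rational cohomology and the Euler characteristic.

Theorem \ref{thm:main} also says something about an arbitrary effective isometric $\gT^9$-action in positive curvature. Let $\Gamma$ be a maximal finite isotropy group, and let $N$ be the component of $M^\Gamma$ through a point with this isotropy group. As observed in \cite{KWW2}, the torus $\gT^9/\Gamma$ acts on $N$ with connected isotropy groups. If $N$ contains a fixed point, the theorem applies to the universal cover of $N$.

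The proof has two parts. The first passes from rational to integral cohomology. In the projective cases, we construct a map from a standard complex projective space to a large totally geodesic submanifold and compute its degree from characteristic classes. The second part identifies the manifold and does not involve curvature.

\begin{main}\label{thm:rigid}
Let $M$ be a closed, simply connected smooth manifold with the integral cohomology ring of $\CP^m$. If $\gT^d$ with $d\geq5$ acts smoothly and effectively on $M$ with connected isotropy groups, then $M$ is PL-homeomorphic to $\CP^m$.
\end{main}

\begin{remark}
Results on Petrie's conjecture, such as \cite{Pe,Wa,DW}, determine the Pontryagin classes of a homotopy $\CP^m$ with symmetry. This does not determine the homeomorphism type, which also depends on Kervaire invariants \cite{Su,MM}. We follow Petrie in comparing the action with a linear one by an equivariant map. We then treat both kinds of invariants at once, by showing that the first obstruction is a polynomial of degree at most $m$ that is divisible by one of degree $m+1$.
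\end{remark}

\begin{remark}
Theorem \ref{thm:main} falls short of a complete classification. We know no example satisfying (4) other than those in (2) and (3), but we cannot rule one out. In (3) we find the homeomorphism type only when there is an isolated fixed point. Our hypothesis on isotropy groups is stronger than the local one in \cite{KWW2}, and we make no progress on removing that hypothesis from the rational theorem.
\end{remark}

Section \ref{sec:weights} computes the weights and characteristic classes of our actions on rational projective spaces. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}. Section \ref{sec:curv} contains the consequences of positive curvature that we need, and Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Rational projective spaces with connected isotropy groups}\label{sec:weights}

In this section, $M$ is a closed, oriented manifold with the rational cohomology of $\CP^m$ or $\HP^m$, and $g\in\{2,4\}$ is the degree of the generator. A torus $\gT$ of rank at least five acts smoothly and effectively on $M$ with connected isotropy groups. Coefficients are rational, and $R=H^*(B\gT)$.

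\subsection{Localization}
We use the following classical facts (see \cite[Chapter VII]{Br}, \cite[Chapters IV and VI]{Hs}, and \cite{HS}). Every fixed-point component of every subtorus is a rational complex or quaternionic projective space, possibly a point. Let $F_i$ be the components of $M^\gT$, and let $m_i$ be the total Betti number of $F_i$. Lift the generator to $z\in H^g_\gT(M)$, and let $q_i\in R$ be its restriction to a point of $F_i$. The $q_i$ are distinct, $\sum m_i=m+1$, and
\[H^*_\gT(M)=R[z]\Big/\prod_i(z-q_i)^{m_i}.\]
Two components $F_i$ and $F_j$ lie in the same fixed-point component of a subtorus exactly when $q_i$ and $q_j$ agree on it. If $g=2$, we write $q_i=\lambda_i$. If $g=4$, then $z$ can be chosen so that $q_i=\lambda_i^2$ for rational linear forms $\lambda_i$.

Put $a=\langle z^m,[M]\rangle$. The equivariant Poincar\'e dual of a point of $F_i$ is annihilated by $z-q_i$ and has integral one. It therefore equals $a^{-1}(z-q_i)^{m_i-1}\prod_{j\ne i}(z-q_j)^{m_j}$. Restricting to $F_i$ gives
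\begin{equation}\label{eq:point}
(z|_{F_i}-q_i)^{m_i-1}\prod_{j\neq i}(q_i-q_j)^{m_j}=\pm\, a\,\omega_i\prod\alpha ,
\end{equation}
where $\omega_i$ is the orientation class of $F_i$ and $\alpha$ runs over the non-zero weights at $F_i$, with multiplicity. In particular, each linear factor of $q_i-q_j$ is proportional to a weight at $F_i$.

\subsection{The weights}
Call a set of non-zero vectors in a lattice \emph{unimodular} if each linearly independent subset extends to a basis of the lattice. For characters of a torus, this says that every intersection of their kernels is connected. Thus the non-zero weights at each fixed point are unimodular.

\begin{lemma}\label{lem:plane}
Suppose that some pairwise independent lattice vectors lie in a plane, and that each two of them are unimodular. Then there are at most three of them, and any three satisfy $\gamma=\pm\alpha\pm\beta$.
\end{lemma}

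\begin{proof}
Write $\gamma$ in the basis $\alpha,\beta$ of the lattice in the plane. Both coefficients must be $\pm1$. Since $\alpha+\beta$ and $\alpha-\beta$ have determinant $\pm2$, there is no fourth vector.
\end{proof}

\begin{proposition}\label{pro:weights}
Each $F_i$ is a rational $\CP^{m_i-1}$. After rescaling $z$, there are generators $y_i\in H^2(F_i)$ such that the following hold, with weights taken up to sign.
\begin{enumerate}
\item If $g=2$, then $z|_{F_i}=y_i+\lambda_i$. The weights at $F_i$ are the $\lambda_i-\lambda_j$ for $j\ne i$, with multiplicity $m_j$.
\item If $g=4$, then $z|_{F_i}=(y_i+\lambda_i)^2$. The weights at $F_i$ are the $\lambda_i\pm\lambda_j$ for $j\neq i$, with multiplicity $m_j$, and $2\lambda_i$, with multiplicity $m_i-1$. The $\lambda_i$ are linearly independent.
\end{enumerate}
Let $\alpha=\lambda_i-\lambda_j$, or $\alpha=\lambda_i\pm\lambda_j$ if $g=4$. The component $L$ of $M^{\ker\alpha}$ containing $F_i$ is a rational complex projective space with $L^\gT=F_i\sqcup F_j$. There is a class $x\in H^2_{\gT/\ker\alpha}(L)$ that restricts to $y_i$ on $F_i$ and to $-\alpha$ at the points of $F_j$.
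\end{proposition}

We call $L$ an \emph{edge} from $F_i$ to $F_j$.

\begin{proof}
We first show, for $g=4$, that the $\lambda_i$ are pairwise independent. Suppose that $\lambda_0=k\lambda_1$ with $\lambda_1\neq0$. Then $k\neq\pm1$. By \eqref{eq:point} and effectiveness, the $\lambda_i$ span a space of dimension at least four, so some $\lambda_2$ is independent of $\lambda_1$. If $k\ne0$, the four directions $\lambda_2\pm\lambda_1$ and $\lambda_2\pm k\lambda_1$ occur at $F_2$. If $k=0$, each two of the four directions $\lambda_1,\lambda_2,\lambda_1\pm\lambda_2$ occur together at one of $F_0,F_1,F_2$. Both cases contradict Lemma \ref{lem:plane}.

Now form a graph with vertices $\lambda_i$ if $g=2$ and $\pm\lambda_i$ if $g=4$, joining any two vertices with different indices by a segment. Each segment is a positive rational multiple of a primitive lattice vector, and we call the factor its length. Two segments that meet point in the directions of weights at a common fixed point. By Lemma \ref{lem:plane}, the three sides of a non-degenerate triangle have equal length. Given segments $uv$ and $uv'$, choose a vertex $w$ outside the linear span of $u,v,v'$. The triangles $uvw$ and $uv'w$ show that the two segments have equal length. So all lengths agree, and we rescale $z$ to make them one. It follows that three vertices with different indices are never collinear, and hence that $L^\gT=F_i\sqcup F_j$. For $g=2$, the proposition now follows from \eqref{eq:point}, with $x=z-\lambda_i$.

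Let $g=4$ and $\alpha=\lambda_i-\epsilon\lambda_j$ with $\epsilon=\pm1$. If $L$ were quaternionic, then $q_i-q_j$ would be a rational multiple of $\alpha^2$, which it is not. So $L$, and with it $F_i$, is of complex type. Choose $x$ with value $0$ at the points of $F_i$ and $-\alpha$ at those of $F_j$. Write $z|_L=cx^2+\ell x+\lambda_i^2$ with $c\in\Q$ and $\ell$ a linear form. Evaluating at $F_j$ gives
\[\ell=c\alpha+\lambda_i+\epsilon\lambda_j.\]
If $m_i>1$, then $\ell\neq0$ by \eqref{eq:point}, and its direction is determined by $z|_{F_i}$. This direction lies in the span of $\lambda_i$ and $\lambda_j$ for every $j\ne i$, so it is that of $\lambda_i$. Hence $c=1$ and $\ell=2\lambda_i$, and $y_i=x|_{F_i}$ does not depend on the edge. The vector $2\lambda_i=(\lambda_i+\lambda_j)+(\lambda_i-\lambda_j)$ is primitive, so \eqref{eq:point} gives the stated weights.

Finally, suppose that $\lambda_1=\sum_{j\in J}c_j\lambda_j$ is a minimal linear relation, so that $|J|\geq2$. For any signs $\epsilon_j$, the weights $\lambda_1+\epsilon_j\lambda_j$ have determinant $\pm(1+\sum\epsilon_jc_j)$ with respect to the $\lambda_j$, $j\in J$. By unimodularity, the numbers $1+\sum\epsilon_jc_j$ lie in a set of the form $\{0,\pm D\}$. But they take at least three values and are symmetric about $1$, a contradiction.
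\end{proof}

\subsection{The top power of the generator}
Normalize $z$ as in Proposition \ref{pro:weights}. Then \eqref{eq:point} becomes
\begin{equation}\label{eq:a}
a=\pm\langle y_i^{m_i-1},[F_i]\rangle\qquad\text{for every } i.
\end{equation}
Since $z$ need not be an integral class, so far $a$ is only a non-zero rational number.

\begin{proposition}\label{pro:a}
We have $a\in\Z[\frac12]$. If some $m_i$ is odd, then $a=\pm1$.
\end{proposition}

\begin{proof}
We first compute the characteristic classes along an edge $L$ from $F_i$ to $F_j$, as in Wang \cite{Wa}. With $x'=x+\alpha$, we have
\[H^*_{\gT/\ker\alpha}(L)=\Q[x,x']/(x^{m_i}x'^{\,m_j}).\]
Restriction to $F_i$ and $F_j$ is reduction modulo $x^{m_i}$ and $x'^{\,m_j}$, respectively. Give the normal bundle $\nu$ of $F_i$ in $L$ the complex structure of weight $\alpha$. The equivariant dual of $F_i$ vanishes on $F_j$ and restricts to $\alpha^{m_j}$ at a point of $F_i$, so it is $x'^{\,m_j}$. Therefore $c(\nu)=(1+y_i)^{m_j}$.

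For $0<2k<m_i$, let $s_k$ be the equivariant sum of the $2k$-th powers of the Pontryagin roots of $L$. Restriction to $F_i$ is injective in this degree, so $s_k=bx^{2k}+m_jx'^{\,2k}$, where $by_i^{2k}$ is the corresponding class of $F_i$. Evaluating at a point of $F_j$ gives $b=m_i$. Hence
\[p(F_i)=(1+y_i^2)^{m_i}.\]
If $m_i$ is odd, the signature theorem and \eqref{eq:a} show that $F_i$ has signature $\pm a$. So $a=\pm1$.

In general, fix an odd prime $p$. Choose $i\neq j$ so that $p$ divides $m_i$ at least as often as it divides $m_j$. If $c$ is a multiple of $m_j$, then $cy_i$ is a multiple of $c_1(\nu)$ and so comes from an integral class. For an integral class $w$ of degree two on any closed, oriented manifold, the characteristic number of $e^{w/2}\hat A$ lies in $\Z[\frac12]$ by Borel and Hirzebruch \cite[\S25]{BH}. Thus
\[\big\langle e^{cy_i/2}\hat A(F_i),[F_i]\big\rangle=\pm\, a\binom{(c+m_i)/2-1}{m_i-1}\in\Z[\tfrac12].\]
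We can choose $c$ arbitrarily close to $m_i$ in the $p$-adic sense. The binomial coefficient is then a $p$-adic unit, so $p$ does not divide the denominator of $a$.
\end{proof}

\section{Rigidity of homotopy complex projective spaces}\label{sec:rigid}

In this section we prove Theorem \ref{thm:rigid}. Coefficients are integral. Note that $m\geq d\geq5$.

Let $\Sigma\to M$ be the principal circle bundle whose Euler class is a generator, and call the circle $\Delta$. Then $\Sigma$ is a homotopy sphere. Since $M$ is simply connected, the action of $\gT=\gT^d$ lifts, and $\gG=\gT\times\Delta$ acts on $\Sigma$. Its isotropy groups are isomorphic to those of $\gT$ on $M$, so they are connected.

Let $\chi\colon\gG\to\Delta$ be the projection, and take $z=\chi\in H^2_\gG(\Sigma)=H^2_\gT(M)$. Then $\gG$ acts on the fibers over $F_i$ through $\chi_i=\chi-\lambda_i$. By Smith theory the preimage of $F_i$ is a homology sphere, so $F_i$ is an integral cohomology $\CP^{m_i-1}$ generated by $z$. Equation \eqref{eq:point} now shows that no rescaling is needed in Proposition \ref{pro:weights}. Thus the weights at $F_i$ are the $\chi_j-\chi_i$. Since each $\chi_i$ restricts to the identity on $\Delta$, the set $E=\{\chi_i\}$ is unimodular of rank $r=d+1$. Our linear model is
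\[V=\bigoplus_i\chi_i^{\oplus m_i}.\]

\begin{lemma}\label{lem:spheres}
For each closed subgroup $\gH\subseteq\gG$, the set $\Sigma^\gH$ is a homology sphere of the same dimension as $S(V^\gH)$. It is empty if $V^\gH=0$.
\end{lemma}

\begin{proof}
Let $\gH$ be connected. By Smith theory, $\Sigma^\gH$ is empty or a homology sphere. In the second case $\Sigma^\gH/\Delta$ has positive Euler characteristic, so it contains some $F_i$. This happens exactly when $\chi_i$ is trivial on $\gH$, and then the weights at $F_i$ give the dimension.

For general $\gH$, let $\overline\gH$ be the kernel of the action on $V^\gH$. It is connected by unimodularity. If $v\in\Sigma^\gH$, the connected groups $\gG_v\subseteq\overline{\gG_v}$ have fixed-point sets that are connected and of equal dimension. Hence $\gG_v=\overline{\gG_v}\supseteq\overline\gH$, which shows that $\Sigma^\gH=\Sigma^{\overline\gH}$.
\end{proof}

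\subsection{Three circles from Seymour's theorem}

\begin{lemma}\label{lem:three}
There are a partition $E=E_1\sqcup E_2\sqcup E_3$ into non-empty sets and circles $\gS_1,\gS_2,\gS_3\subseteq\gG$ such that $\chi_i$ has degree $\pm1$ on $\gS_k$ if $\chi_i\in E_k$, and degree $0$ otherwise.
\end{lemma}

\begin{proof}
The set $E$ represents a simple regular matroid of rank $r\geq6$. Call a subset of $E$ a \emph{cocycle} if it is the support of a linear functional modulo two. The cocycles form a vector space over $\F_2$, and they are exactly the disjoint unions of cocircuits. By unimodularity, each cocircuit, and hence each cocycle, is the support of an integral functional with values in $\{0,\pm1\}$ on $E$. The circle $\Delta$ shows that $E$ is a cocycle. So it suffices to split $E$ into at least three non-empty cocycles.

By Seymour's theorem (see \cite{Se} and \cite[Chapter 13]{Ox}), a regular matroid is graphic, cographic, or the matroid $R_{10}$ of rank five, or else it has a partition $E=A\sqcup B$ with
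\[\rk A+\rk B\leq r+k-1\]
for $k=1$, $2$, or $3$, where both sides have at least $1$, $2$, or $4$ elements, respectively.

In the graphic case, the graph may be taken connected, with $r+1$ vertices. It is bipartite because $E$ is a cut. The stars of the vertices in the larger class partition $E$, and there are at least four of them.

In the cographic case, $E$ is the edge set of a graph with first Betti number $r$ and is an edge-disjoint union of cycles. We may assume that there are exactly two cycles. They then share $r-1\geq3$ vertices. Take an arc of the first cycle between consecutive shared vertices, and close it up by an arc of the second that avoids a third shared vertex. The complement of this new cycle has a vertex of degree four, so it splits into at least two cycles.

In the last case, both $A$ and $B$ have rank at least $k$, because the matroid is simple and binary. The cocycles contained in $A$ and in $B$ form spaces of dimensions $r-\rk B$ and $r-\rk A$. These are positive and add up to at least $r-2\geq4$. So we can pick a non-empty cocycle in each side, not both equal to the whole side. The complement of their union is the third cocycle.
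\end{proof}

Let $\gK=\Delta\times\gS_1\times\gS_2\times\gS_3$ act through its homomorphism to $\gG$. From now on $\chi,e_1,e_2,e_3$ denote the projections of $\gK$ to its factors. Put $x_k=\chi+e_k$. We have $V=V_1\oplus V_2\oplus V_3$, where each weight of $V_k$ is $x_k$ or $2\chi-x_k$. We orient $\gS_k$ so that $x_k$ does occur. The Euler classes
\[\varepsilon_k=e(V_k)\in\Z[\chi,x_k]\]
are pairwise coprime in $\Z[\chi,x_1,x_2,x_3]$, also modulo two, and their degrees add up to $m+1$. Set
\[\Sigma_k=\Sigma^{\gS_k},\qquad B_1=\Sigma_2\cap\Sigma_3,\qquad B_2=\Sigma_1\cap\Sigma_3,\qquad B_3=\Sigma_1\cap\Sigma_2 .\]
By Lemma \ref{lem:spheres}, these intersections are transverse, and $B_k$ is disjoint from $\Sigma_k$.

\subsection{A map to the linear model}
By the Gysin sequence, a $\Delta$-map between two free, finite-dimensional $\Delta$-spaces with the homology of the same sphere is a homology isomorphism. We use this several times.

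\begin{lemma}\label{lem:maps}
There are $\gK$-maps $f_k\colon\Sigma\to V_k$ with $f_k^{-1}(0)=\Sigma_k$.
\end{lemma}

\begin{proof}
Let $C\supseteq B_k$ be the complement of a small, open, invariant tubular neighborhood of $\Sigma_k$. It suffices to find a $\gK$-map $C\to S(V_k)$ and to extend it radially over the tube. For a closed subgroup $\gH\subseteq\gK$, Lemma \ref{lem:spheres} and Alexander duality show that both $C^\gH$ and $B_k^\gH$ have the homology of $S(V_k^\gH)$. Hence the pair $(C^\gH,B_k^\gH)$ is acyclic.

We construct the map one isotropy group $\gH$ at a time, starting with the largest. At each step we must extend a section of a bundle with fiber $S(V_k^\gH)$. The obstructions have untwisted coefficients because $\gK$ is connected.

On $B_k$ there are no obstructions, since $\dim B_k^\gH/\gK<\dim S(V_k^\gH)$. For the extension to $C$, let $A$ be the union of $B_k^\gH$ and the points of $C^\gH$ with isotropy group larger than $\gH$. The obstructions lie in the cohomology of $(C^\gH/\gK,A/\gK)$. Since $\gK/\gH$ acts freely on $C^\gH\setminus A$, this is the $\gK/\gH$-equivariant cohomology of $(C^\gH,A)$. That pair is acyclic by Mayer--Vietoris, so the obstructions vanish.
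\end{proof}

The $f_k$ have no common zero. Normalizing $(f_1,f_2,f_3)$ gives a $\gK$-map
\[f\colon\Sigma\to S(V)\qquad\text{with}\qquad f^{-1}(S(V_k))=B_k .\]
Both $f$ and its restrictions $B_k\to S(V_k)$ are homology isomorphisms.

\subsection{Normal invariants}
We use the following standard description of normal invariants (see \cite{MM}). An element of $[X,G/O]$ is a virtual vector bundle $\xi$ of rank zero together with a stable map $X^\xi\to S^0$ from its Thom spectrum that has degree $\pm1$ on fibers. Addition is Whitney sum. For example, a fiberwise homotopy equivalence $\tau$ between the sphere bundles of two vector bundles defines an element $[\tau]$.

Let $h\colon X\to X'$ be a homology isomorphism of closed, connected, oriented manifolds, and put $\xi=h^*TX'-TX$. The Atiyah dual of $X^{-h^*TX'}\to X'^{-TX'}$ is a stable equivalence $c_h\colon X'_+\to X^\xi$. Its inverse, followed by $X'_+\to S^0$, defines $\eta(h)\in[X,G/O]$. For a homotopy equivalence this is, up to sign, the normal invariant pulled back to $X$. If moreover $X$ is simply connected of even dimension at least six and $\eta(h)$ vanishes in $[X,G/PL]$, then $h$ is homotopic to a PL-homeomorphism by the surgery exact sequence.

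\begin{lemma}\label{lem:restrict}
Let $Y\subseteq X$ and $Y'\subseteq X'$ be closed, connected, oriented submanifolds with normal bundles $\nu$ and $\nu'$. Suppose that $h^{-1}(Y')=Y$ and that $h_Y\colon Y\to Y'$ is a homology isomorphism. Let $\tau\colon\nu\setminus0\to h_Y^*\nu'\setminus0$ be the fiberwise map defined by $h$ in tubular neighborhoods. Then $\tau$ has degree $\pm1$ on fibers, and
\[\eta(h)|_Y=\eta(h_Y)+[\tau].\]
\end{lemma}

\begin{proof}
Up to homotopy, $h$ commutes with the collapse maps $X_+\to Y^\nu$ and $X'_+\to Y'^{\nu'}$. Twist this square by $-TX'$ and dualize. The restriction of $c_h$ to $Y'_+$ then factors as
\[Y'_+\xrightarrow{\ c_{h_Y}\ }Y^{\xi_Y}\xrightarrow{\ \tau\ }Y^{\xi_Y+h_Y^*\nu'-\nu}=Y^{\xi|_Y}\longrightarrow X^\xi ,\]
where $\xi_Y=h_Y^*TY'-TY$. The composite is an isomorphism on $H_0$, so $\tau$ has degree $\pm1$. Composing with $X^\xi\to S^0$ gives the formula.
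\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
Let $\gK$ act on $(\s^{2N+1})^3$ through $e_1,e_2,e_3$, and consider the finite Borel construction
\[X_N=\big(\Sigma\times(\s^{2N+1})^3\big)/\gK .\]
This is a bundle over $(\CP^N)^3$ with fiber $X_0=M$. Define $X_N'$ in the same way from $S(V)$, so that $X'_0=\CP^m$. The map $f$ induces homotopy equivalences $h_N\colon X_N\to X'_N$. By Lemma \ref{lem:restrict}, the classes $\eta_N=\eta(h_N)$ restrict to one another. We must show that $\eta_0$ vanishes in $[M,G/PL]$.

A point of $M^\gT$ determines a section $(\CP^N)^3\to X_N$.

\medskip\noindent\textbf{Claim 1:} $\eta_N$ vanishes on each of these sections.

\begin{proof}
The tangent representation of $\gK/\Delta$ at the fixed point agrees with the one at its image in $\CP^m$. So the bundle underlying $\eta_N$ is trivial on the section, and there $\eta_N$ lifts to $[(\CP^N)^3,SG]$. The lifts form an inverse system of non-empty finite sets, so they can be chosen compatibly for all $N$. But $\varprojlim\,[(\CP^N)^3,SG]$ is trivial, because the reduced stable cohomotopy of the classifying space of a torus vanishes in degree zero. This is the Segal conjecture for tori \cite{Fe}.
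\end{proof}

The submanifold of $X_N$ defined by $B_1$ is a product
\[Y=\big(B_1\times\s^{2N+1}\big)/(\Delta\times\gS_1)\ \times\ \CP^N\times\CP^N .\]
Let $r_2,r_3\colon Y\to Y$ collapse the second and the third factor, respectively, to a base point.

\medskip\noindent\textbf{Claim 2:} $(1-r_2^*)(1-r_3^*)(\eta_N|_Y)=0$.

\begin{proof}
The normal bundle of $B_1$ is $\nu_2\oplus\nu_3$, where $\nu_k$ is normal to $\Sigma_k$. In an equivariant tubular neighborhood with coordinates $(b,v_2,v_3)$, the map $f_k$ vanishes exactly where $v_k=0$. Hence
\[\big(f_2(b,v_2,sv_3),\,f_3(b,sv_2,v_3)\big),\qquad 0\leq s\leq1,\]
is an equivariant homotopy without zeros off the zero section. It deforms the map $\tau$ of Lemma \ref{lem:restrict} to a product of maps $\tau_k\colon\nu_k\to V_k$. Therefore
\[\eta_N|_Y=\eta(h_N|_Y)+[\tau_2]+[\tau_3].\]
The first term is pulled back from the first factor of $Y$. The second is fixed by $r_3^*$, since $\gS_3$ acts trivially on $B_1$, $\nu_2$, and $V_2$. Likewise the third is fixed by $r_2^*$.
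\end{proof}

Fix $N>m$, and pass from $G/O$ to $G/PL$. The group $\pi_j(G/PL)$ is zero for odd $j$, and it is $\Z$ or $\Z_2$ for even $j>0$. The spaces $X_N$, $Y$, and $(\CP^N)^3$ have free cohomology concentrated in even degrees. So no differential enters or leaves the line of the Atiyah--Hirzebruch spectral sequence that computes $[-,G/PL]$. A class that vanishes on the $(2j-1)$-skeleton therefore has a well-defined leading term in $H^{2j}(-;\pi_{2j}(G/PL))$. This term is natural and additive, and it is zero exactly when the class vanishes on the $2j$-skeleton.

Suppose that $\eta_N$ vanishes on the $(2j-1)$-skeleton for some $1\leq j\leq m$, and let $\kappa$ be its leading term. In degrees up to $2m$ we have
\[H^*(X_N)=\Z[\chi,x_1,x_2,x_3]\qquad\text{and}\qquad H^*(Y)=\Z[\chi,x_1,x_2,x_3]/(\varepsilon_1).\]
So $\kappa$ is a homogeneous polynomial of degree $j$ over $\Z$ or $\Z_2$.

Restriction to the section at a fixed point with character $x_k$ is the substitution $x_k=0$. By Claim 1, $\kappa$ is divisible by $x_1x_2x_3$. By Claim 2, there are polynomials $\kappa_2$ and $\kappa_3$ with
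\[\kappa\equiv\kappa_2(\chi,x_1,x_2)+\kappa_3(\chi,x_1,x_3)\pmod{\varepsilon_1}.\]
Regard both sides as polynomials in $x_2$ and $x_3$, and recall that $\varepsilon_1$ involves neither variable. Every monomial on the left is divisible by $x_2x_3$, and none on the right is. Hence $\varepsilon_1$ divides $\kappa$. By symmetry, so do $\varepsilon_2$ and $\varepsilon_3$. Their product has degree $m+1>j$, so $\kappa=0$.

By induction, $\eta_N$ vanishes on the $2m$-skeleton of $X_N$, and hence on $M$. This proves Theorem \ref{thm:rigid}. \qed

\section{From positive curvature to cohomology modulo a prime}\label{sec:curv}

We now let $M^n$ and $\gT=\gT^9$ be as in Theorem \ref{thm:main}, and we fix $o\in M^\gT$. This section reduces the computation of $H^*(M;\F_p)$ to that of one submanifold. It follows the alternate proof of the $\gT^9$ theorem in \cite[Section 5.4]{KWW2}. Fixed-point components of subtori are totally geodesic and orientable.

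\subsection{Connectedness and periodicity}

\begin{theorem}[Wilking \cite{Wi}]\label{thm:W}
Let $X^l$ be closed, oriented, and positively curved.
\begin{enumerate}
\item The inclusion of a fixed-point component of codimension $k$ of an isometric circle action is $(l-2k+2)$-connected.
\item If $N_1$ and $N_2$ are closed, totally geodesic submanifolds of codimensions $k_1\leq k_2$, then $N_1\cap N_2\to N_2$ is $(l-k_1-k_2)$-connected.
\item If a closed, oriented submanifold of codimension $k$ has $(l-k-c)$-connected inclusion, then multiplication by its Poincar\'e dual, $H^i(X)\to H^{i+k}(X)$, is onto for $c\leq i<l-k-c$ and injective for $c<i\leq l-k-c$.
\end{enumerate}
\end{theorem}

Part (3) is a consequence of Poincar\'e duality and holds over any field. Fix a prime $p$ and $g\in\{2,4\}$. We say that $X$ is \emph{monogenic through degree $c$} if $H^{\leq c}(X;\F_p)$ is spanned by powers of one class $x$ of degree $g$. We allow $x=0$.

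\begin{lemma}\label{lem:extend}
In the situation of Theorem \ref{thm:W}(1), if $X$ is monogenic through degree $k+1$, then it is monogenic through degree $l-2k+2$.
\end{lemma}

\begin{proof}
Let $e$ be the dual class, so that Theorem \ref{thm:W}(3) applies with $c=k-2$. Let $b\in H^j(X;\F_p)$ with $k+2\leq j\leq l-2k+2$. If $e=0$, then $b=0$ by injectivity. Otherwise we may scale $e$ to be $x^{k/g}$. By surjectivity, $x^{k/g-1}b=eb'$ for some $b'$ of degree $j-g$. Then $e(b-xb')=0$, so $b=xb'$. The lemma follows by induction on $j$.
\end{proof}

\subsection{A chain of fixed-point components}
By \cite[Theorem C]{KWW2}, a representation of $\gT^d$ with connected isotropy groups has a circle whose fixed-point set has codimension at most $\frac14$, $\frac27$, or $\frac3{10}$ of the dimension for $d=9$, $8$, or $7$, respectively. We apply this three times at $o$, each time dividing by the kernel and choosing a circle of least codimension. This gives
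\[M=M_0\supseteq M_1\supseteq M_2\supseteq M_3=P,\]
with dimensions $n_i$ and codimensions $k_i=n_{i-1}-n_i$ satisfying
\[k_1\leq\tfrac14n,\qquad k_2\leq\tfrac27n_1,\qquad k_3\leq\tfrac3{10}n_2 .\]
By minimality, the kernel $\gT_i$ of the action on $M_i$ is a torus of rank $i$. In particular $n_i\geq2(9-i)$, and each of the inclusions is at least $7$-connected.

\begin{proposition}\label{pro:lift}
If $P$ is monogenic through degree $n_3-1$, then $M$ is monogenic through degree $\frac n2+2$.
\end{proposition}

\begin{proof}
The bounds above give
\[\min(n_3-1,\ n_2-2k_3+2)\geq k_2+1,\qquad n_1-2k_2+2\geq\max(k_1,k_2)+1 .\]
Restriction along a $c$-connected inclusion is injective in degrees at most $c$, and for our inclusions it is bijective in degree $g$. So $M_2$, and then $M_1$, is monogenic through degree $k_2+1$. By Lemma \ref{lem:extend}, $M_1$ is monogenic through degree $k_1+1$. The same then holds for $M$. A second application of the lemma extends this to degree $n-2k_1+2\geq\frac n2+2$.
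\end{proof}

The last ingredient is an instance of the $\gS^1$-splitting of \cite{KWW1}.

\begin{lemma}\label{lem:N}
There is a primitive weight $\beta$ of $\gT_3$ at $o$ such that, if $N$ is the component of $M^{\ker\beta}$ through $o$, then $P\to N$ is $n_3$-connected and the normal bundle of $P$ in $N$ has only the weight $\pm\beta$.
\end{lemma}

\begin{proof}
Since $\gT_3$ is an intersection of kernels of weights of $\gT$ at $o$, its own non-zero weights are unimodular. In particular, proportional weights agree up to sign. The weights span a space of dimension three. By the Sylvester--Gallai theorem, some plane contains exactly two of their directions, say $\beta_1$ and $\beta_2$. The fixed-point components at $o$ of $\ker\beta_1$ and $\ker\beta_2$ meet transversely along $P$ inside that of $\ker\beta_1\cap\ker\beta_2$. Let $N$ be the one of smaller dimension, and apply Theorem \ref{thm:W}(2).
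\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \cite[Theorem A]{KWW2}, quoted at the start of this paper, $M$ is a rational sphere, a rational $\CP^m$, or a rational $\HP^m$. We keep the submanifolds $P\subseteq N$ of Section \ref{sec:curv}, and we write $\dim N=n_3+k$.

\subsection{Rational spheres}
We claim that the circle $\gS=\gT_3/\ker\beta$ acts freely on $C=N\setminus P$. The fixed-point set of a subtorus is a rational sphere, so it is connected if it has positive dimension. In particular $M^{\gT_3}=P$. If $v\in C$, then the fixed-point set of the torus $\gT_v$ is connected and contains $o$, and $\gT_v$ is the kernel of the action on it. So $\gT_v$, like $\gT_3$, is an intersection of kernels of weights at $o$. Therefore $\gT_v\cap\gT_3$ is connected. It contains $\ker\beta$ and is not all of $\gT_3$, which proves the claim.

Use coefficients in $\F_p$. By duality, $H^j(C)\cong H_{n_3+k-j}(N,P)=0$ for $j\geq k$. Let $t$ generate $H^2(B\gS)$. By the Gysin sequence, multiplication by $t$ is injective on $H^j(C/\gS)$ for $j\geq k-1$. Since $C/\gS$ has finite dimension, these groups vanish. Hence $t^{k/2}\in H^k_\gS(N)$ restricts to zero on $C$, so it is a multiple of the equivariant dual of $P$. Restricting to $o$ shows that the multiple is non-zero. Forgetting the action, we find that the ordinary Poincar\'e dual of $P$ in $N$ is zero.

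Theorem \ref{thm:W}(3) now gives $H^j(N)=0$ for $0<j\leq n_3$, and so $H^j(P)=0$ for $0<j<n_3$. By Proposition \ref{pro:lift}, $M$ is monogenic through degree $\frac n2+2$, and the generator is zero because $H^g(M)\cong H^g(P)$. By Poincar\'e duality, $M$ is an $\F_p$-homology sphere. This holds for every $p$, so $M$ is a homotopy sphere. Since $n\geq18$, it is homeomorphic to $\s^n$ by Smale's theorem.

\subsection{Rational projective spaces}
We use the notation of Section \ref{sec:weights}, with $z$ normalized as in Proposition \ref{pro:weights} and with $o\in F_i$. Since $P\to M$ is $7$-connected, $P$ is a rational projective space of the same type as $M$. It is generated by the image $z_P\in H^g(P;\Q)$ of $z$.

Equation \eqref{eq:point} holds for $P$ as well, and the weights of $P$ at $F_i$ are among those of $M$. So \eqref{eq:a} also holds for $P$, which gives
\[\langle z_P^{\,n_3/g},[P]\rangle=\pm a .\]
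If $g=4$, the same equation shows that $\lambda_i+\lambda_j$ and $\lambda_i-\lambda_j$ are both weights of $P$ for every other component $F_j\subseteq P$. There is such a component, since $\gT/\gT_3$ has rank six. So in this case $\lambda_i$ vanishes on $\gT_3$.

\begin{lemma}\label{lem:degree}
There is a map $\varphi\colon\CP^{n_3/2}\to P$ of degree $\pm1/a$.
\end{lemma}

\begin{proof}
Choose a circle $\gS\subseteq\gT_3$ on which $\beta$ restricts to a generator $t\in H^2(B\gS;\Z)$. A weight of $\gT$ on the normal space of $P$ in $N$ at $o$ has the form $\lambda_i-\lambda_j$ if $g=2$ and $\lambda_i\pm\lambda_j$ if $g=4$. It restricts to $\pm t$ on $\gS$. The corresponding edge lies in $N$, so $F_j\subseteq N$.

A point of $F_j$ defines a map
\[\CP^{n_3/2}\subseteq B\gS\longrightarrow N\times_\gS E\gS .\]
Since $P\times B\gS\to N\times_\gS E\gS$ is $n_3$-connected, this map can be deformed into $P\times B\gS$. Let $\varphi$ be its component in $P$. Pulling back $z$ before and after the deformation gives
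\[\varphi^*z_P=(q_j-q_i)|_\gS=\pm t^{g/2}.\]
Here, for $g=4$, we used that $H^2(P;\Q)=0$ and $\lambda_i|_\gS=0$. Taking the top power yields $a\deg\varphi=\pm1$.
\end{proof}

Thus $1/a$ is an integer. By Proposition \ref{pro:a}, the degree of $\varphi$ is a power of two up to sign, and it is $\pm1$ if some $m_j$ is odd.

Let $p$ be a prime not dividing $\deg\varphi$. By Poincar\'e duality, $\varphi^*$ embeds $H^*(P;\F_p)$ in $H^*(\CP^{n_3/2};\F_p)$. So this cohomology vanishes in odd degrees, and the Betti numbers of $P$ over $\F_p$ and $\Q$ agree. A non-zero class of degree $g$ maps to a non-zero multiple of $t^{g/2}$, so its powers span $H^*(P;\F_p)$.

By Proposition \ref{pro:lift}, $M$ is monogenic through degree $\frac n2+2$. Comparing with the rational Betti numbers, we see that the powers of the generator are non-zero in this range. Poincar\'e duality then gives
\[H^*(M;\F_p)=\F_p[x]/(x^{m+1}),\qquad\deg x=g .\]

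If some $m_j$ is odd, this holds for every prime, so $M$ has the integral cohomology ring of $\CP^m$ or $\HP^m$. The first case gives (2) by Theorem \ref{thm:rigid}, and the second is (3). If all $m_j$ are even, it holds for every odd prime. In that case $m+1=\sum m_j$ is even and $\dim F_j=2m_j-2\equiv2\bmod4$, which is (4). This proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:main}}
Parts (1) and (2) are immediate. An isolated fixed point rules out the last alternative of Theorem \ref{thm:main}. For part (3) we may therefore assume that $M$ is an integral cohomology $\HP^m$ and that $F_1$ is a point. The $\lambda_j$ span a space of dimension nine, so $m\geq8$.

Since the $\lambda_j$ are linearly independent, there is a circle $\gS$ on which $\lambda_1$ restricts to a generator $t$ and the other $\lambda_j$ vanish. Its fixed-point set consists of $F_1$ and a component $H$ of codimension four, and all of its normal weights are $\pm t$. Thus the normal bundle $\nu$ of $H$ is complex of rank two, with $\gS$ acting by scalars.

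The inclusion $H\to M$ is $(n-6)$-connected. By Poincar\'e duality, $H$ is a simply connected integral cohomology $\HP^{m-1}$, and the inclusion is a homology isomorphism in degrees below $n$. So the complement $D$ of an open invariant tube around $H$ is acyclic. Both $D$ and $\partial D=S(\nu)$ are simply connected, so $D$ is a disc by the $h$-cobordism theorem. Hence $M$ is homeomorphic to the Thom space of $\nu$.

Since $H^2(H;\Z)=0$, the bundle $\nu$ has structure group $\mathsf{SU}(2)$. Its principal bundle is the sphere $S(\nu)$, so the classifying map $h\colon H\to\HP^{m-1}$ is a homotopy equivalence.

As $D$ is acyclic, the equivariant Pontryagin class of $M$ over $D$ equals its value $(1+t^2)^{2m}$ at $F_1$. This is then also the Pontryagin class of $\partial D/\gS=P(\nu)$. The vertical tangent bundle of $P(\nu)\to H$ has Euler class $\pm2t$, and $u=-c_2(\nu)$ pulls back to $t^2$. Therefore
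\[p(H)=(1+u)^{2m}(1+4u)^{-1}=h^*p(\HP^{m-1}).\]
The cells of $\HP^{m-1}$ have dimensions divisible by four, so $[\HP^{m-1},G/PL]$ is torsion-free and is detected by rational Pontryagin classes. Thus $h$ is homotopic to a homeomorphism. It follows that $M$ is homeomorphic to the Thom space of the Hopf bundle over $\HP^{m-1}$, which is $\HP^m$. \qed

\end{document}
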